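# Filtered Fukaya categories at zero perturbation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a strictly unital filtered Fukaya category of monotone Lagrangians that has no perturbation parameter and is unique up to equivalences that do not shift the filtration. Over the field of Hahn series, and over the Novikov field when the symplectic manifold is simply connected, its morphism complex is finite-dimensional for every pair with locally connected intersection. For a family of Lagrangians meeting pairwise in this way, such as all real analytic ones, we obtain a gapped minimal model over the Novikov field, unique up to isomorphism. This proves the monotone, mod 2 version of a conjecture of Fukaya.

## Introduction

### Background

The Hamiltonian perturbations in Seidel's construction of the Fukaya category [Sei08] make its operations respect the action filtration only up to errors [BCS21]. Ambrosioni [Amb23] removed these errors for monotone Lagrangians. For each $\varepsilon>0$ he constructed perturbation data $p$ and a strictly unital filtered $A_\infty$-category $\mathcal Fuk(M;p)$, quasi-equivalent to the standard one.

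The perturbation remains visible in that category. The complex of two distinct Lagrangians is defined by a Hamiltonian with values in $(\varepsilon/2,\varepsilon)$, even when they are transverse. The filtered category depends on $p$, and the functors comparing two choices shift the filtration. The limit $\varepsilon\to0$ is left open in [Amb23].

Limit categories have been constructed by Fukaya [Fuk21] and by Abouzaid, Groman and Varolgunes [AGV26], with infinitely generated morphism complexes. We show that the limit is attained exactly, on finite complexes, under a mild condition on the intersections.

### Main results

Let $(M,\omega)$ be closed and connected. Let $\mathcal L$ be the set of closed connected monotone Lagrangians with minimal Maslov number at least 2 and a fixed count of Maslov 2 discs, as in [Amb23]. We write $\Lambda$ for the Novikov field over $\mathbb Z_2$ and $\mathbb H\supset\Lambda$ for the field of Hahn series, in which any well-ordered set of exponents is allowed.

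Call a pair $(L,L')$ **tame** if $L\cap L'$ is locally connected. This holds if $L=L'$, if the intersection is clean or finite, and if both Lagrangians are real analytic [Łoj64]. A family is tame if all its pairs are. A finite-dimensional filtered complex is **minimal** if its differential strictly lowers the filtration.

**Theorem A.** *Let $k=\Lambda$ or $\mathbb H$. There is a strictly unital filtered $A_\infty$-category $\mathcal Fuk_0(M;k)$ over $k$, with set of objects $\mathcal L$ and with the following properties.*

1. *It is quasi-equivalent to the standard Fukaya category. It is the limit of standard Fukaya categories with perturbations tending to zero, in the sense of Theorem 3.1.*
2. *Any two choices in its construction are related, in both directions, by filtered equivalences that are the identity on objects. These do not shift the filtration.*
3. *If $k=\mathbb H$, the morphism complex of every tame pair is finite-dimensional and minimal. If $L\pitchfork L'$, it is the unperturbed Floer complex, generated by $L\cap L'$ at level 0. If the intersection is clean, its dimension is $\dim H_*(L\cap L';\mathbb Z_2)$.*

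*If $M$ is simply connected, there is such a category over $\Lambda$, quasi-equivalent to the standard one, that satisfies both (2) and (3).*

For a tame family the Novikov field always suffices, and we obtain more. Let $\Lambda_0$ be the Novikov ring and write
$$H\big(CF^{\le0}(L,L';H)\big)\cong\Lambda_0^{\,b}\oplus\bigoplus_i\Lambda_0/T^{\beta_i(H)},$$
with decreasing exponents padded by zeros. Following [FOOO09, §6.5.4], the module $HF(L,L';\Lambda_0)$ of an arbitrary pair is defined by replacing each $\beta_i(H)$ with its limit as $H\to0$. In general infinitely many of these limits are non-zero [FOOO09, Example 6.5.40].

**Theorem B.** *Let $\mathcal T\subset\mathcal L$ be a tame family of any cardinality. There is a strictly unital filtered $A_\infty$-category $\mathcal Fuk_0(\mathcal T)$ over $\Lambda$, with set of objects $\mathcal T$ and quasi-equivalent to the standard one, with the following properties.*

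1. *Its morphism complexes are finite-dimensional and minimal, and are described as in Theorem A(3).*
2. *It is gapped: for each finite $S\subset\mathcal T$, the exponents in the structure constants of all the operations on $S$ lie in one discrete submonoid of $[0,\infty)$.*
3. *The homology of $\hom^{\le0}(L,L')$ is isomorphic to $HF(L,L';\Lambda_0)$. In particular this module is finitely generated.*
4. *It is independent of all choices up to a gapped filtered $A_\infty$-isomorphism that is the identity on objects.*

Fukaya conjectured that for real analytic Lagrangians $HF(L,L';\Lambda_0)$ is finitely generated, that the limit category is gapped, and that its homology is isomorphic, not just almost isomorphic, to this module [Fuk21, Conjecture 1.8]. Theorem B gives these three statements for monotone Lagrangians over $\mathbb Z_2$.

The proofs start from Seidel's category on infinitely many copies $L_n$ of each Lagrangian, with perturbations of size $2^{-n}$. A morphism in the limit is a homotopy commutative ladder between the sequences $(L_n)$ and $(L'_n)$. Its level is a limit superior, so the errors disappear. For tame families we prove an energy gap: after rescaling the generators, each operation is exactly filtered for large $n$. This lets us contract the ladders onto finite complexes.

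### Relation to previous work

Unperturbed filtered categories were known for finite families of exact Lagrangians in general position [BCZ23]. With virtual techniques, they were known for finite transverse or clean families (see [Fuk21, AFOOO26]). Ambrosioni, Biran and Cornea [ABC26] work with the whole system of the categories $\mathcal Fuk(M;p)$.

The limits in [Fuk21] and [AGV26] require no transversality, and they are constructed in greater generality than ours. So the existence of a limit independent of choices is not new. The new statements are Theorem A(3), which holds inside one strictly unital category containing all of $\mathcal L$, and Theorem B.

Several ideas are borrowed.

- Perturbation data with small curvature come from [BCS21].
- Comparing two choices by doubling the objects comes from [Sei08, (10a)].
- Ladders are homotopy limits, dual to the telescopes of [AS10].
- Solomon and Verbitsky [SV19] showed that short paths between real analytic Lagrangians have a well-defined action. Section 4.1 extends this.

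### Remaining questions

We do not prove Fukaya's conjecture in its original setting, which has characteristic zero and bounding cochains. We do not know whether $\mathbb H$ is necessary in Theorem A(3) when $\pi_1(M)\ne1$. Our quantitative comparison functors start from Seidel's model, and we do not construct them from the cluster model of [Amb23].

### Organization of the paper

Section 1 fixes conventions. Section 2 constructs the perturbation data, and Section 3 the limit category. Section 4 proves the energy gap and constructs the finite models. Section 5 proves independence of choices and treats the simply connected case.

## 1. Preliminaries

### 1.1. Filtered $A_\infty$-categories

Everything is ungraded and of characteristic 2, and $[\partial,h]=\partial h+h\partial$. The fields $\Lambda$ and $\mathbb H$ are complete for the absolute value $|T^\lambda|=e^{-\lambda}$.

The field $\mathbb H$ is **spherically complete**: every decreasing sequence of closed balls has a common point [Poo93]. The same holds for a complete discretely valued field. Over such a field, a bounded functional on a subspace of an ultrametric normed space extends with the same norm [Ing52].

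Our filtrations come from ultrametric norms, by $V^{\le\alpha}=\{v:\|v\|\le e^\alpha\}$. A multilinear map has **shift** $\le r$ if $\|\phi(v_1,\dots,v_d)\|\le e^r\prod\|v_j\|$, and it is **filtered** if it has shift $\le0$. An $A_\infty$-category is filtered if its operations are filtered and its units have norm at most 1. A functor is filtered if all its terms are. Functors need not preserve units strictly.

A **$0$-equivalence** is a homotopy equivalence in which both maps and both homotopies are filtered. A **filtered equivalence** is a filtered functor, bijective on objects, whose linear terms are $0$-equivalences.

A submonoid $G\subset[0,\infty)$ is **discrete** if it has finitely many elements below any bound. Finitely many discrete monoids generate a discrete monoid. The series with exponents in $G$ form a closed subring $\Lambda_G\subset\Lambda_0$, whose elements of norm 1 are units. We have $\Lambda_0=\bigcup_G\Lambda_G$.

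**Remark 1.1.** A $0$-equivalence between minimal complexes is an isometric isomorphism. Indeed, if $h$ is filtered then $[\partial,h]$ has negative shift, so $1+[\partial,h]$ is inverted by a geometric series. If all the maps are defined over $\Lambda_G$, so is the inverse.

### 1.2. Constructions given by formulas

A **contraction** of a complex $V$ onto a complex $W$ consists of chain maps $i:W\to V$ and $p:V\to W$ and a map $h:V\to V$, with
$$pi=1,\qquad ip=1+[\partial,h],\qquad ph=0,\quad hi=0,\quad hh=0.$$
The last three conditions can always be arranged. Replace $h$ by $h'=(1+ip)h(1+ip)$, and then by $h'\partial h'$.

In each of the following standard facts, the new maps are finite sums of composites of the given ones. The facts therefore hold over any commutative ring of characteristic 2. They also preserve any class of maps closed under sums and composition, such as the filtered maps.

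**(H1)** A chain map is a homotopy equivalence if and only if its cone is contractible. A triangular chain map between mapping cones is a homotopy equivalence if its diagonal entries are.

**(H2)** Suppose $V=W\oplus K$ as modules and $K$ is a contractible subcomplex. Then $V\to V/K=W$ is the map $p$ of a contraction.

**(H3)** (Transfer, [Mar06, Theorem 5].) Given contractions of the morphism complexes of an $A_\infty$-category, their targets form an $A_\infty$-category. There are functors in both directions with linear terms $i$ and $p$. The new operations are sums over planar trees, with $i$ on the leaves, operations $\mu_j$ ($j\ge2$) at the vertices, $h$ on the interior edges and $p$ at the root.

We use two consequences of this formula.

- If $p$ is a strict functor to a given category, the transferred structure is the given one, because $ph=0$.
- If the original category is strictly unital and its units lie in the image of $i$, the new category is strictly unital. Indeed, a unit input survives only at a binary vertex. There it produces $hi$, $hh$ or $ph$, unless this is the only vertex.

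**(H4)** ([Sei08, proof of Lemma 2.1].) Suppose cycles $1_X$ are strict units for $\mu_2$. Then a sequence of formal diffeomorphisms with linear term the identity makes them strict units for all $\mu_d$. Their components are operations with $1_X$ inserted, and only finitely many of them affect any given arity.

### 1.3. The standard model

We use Seidel's construction [Sei08, Sections 8–9] in its monotone form [BC14, BCS21]. Objects may be Lagrangians with additional labels. Floer data $(H,J)$ are chosen for pairs, and consistent perturbation data $(K,J)$ for tuples by induction on their length. At each step an arbitrarily small deformation, supported in the thick parts of the surfaces, achieves regularity. A solution $u$ is counted with weight $T^{\omega(u)}$.

For a chord $\gamma$ put $\mathbb A(\gamma)=\int_0^1H(t,\gamma(t))\,dt$. The norm on a Floer complex is
$$\Big\|\sum P_\gamma\gamma\Big\|=\max|P_\gamma|\,e^{\mathbb A(\gamma)}.$$
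Let $Y_K$ be the vector field valued form of $K$, and $R_K$ its curvature. A solution with inputs $\gamma_1,\dots,\gamma_d$ and output $\gamma_0$ satisfies the energy identity [BCS21, §3.3]
$$0\le E(u)=\tfrac12\int|du-Y_K|_J^2=\omega(u)+\sum_{j=1}^d\mathbb A(\gamma_j)-\mathbb A(\gamma_0)+\int R_K(u).\tag{1.1}$$

## 2. Small perturbation data

In this section we construct a strictly unital category $\mathcal B$ with objects $L_n=(L,n)$, for $L\in\mathcal L$ and $n\in\mathbb N$. The **index** of a tuple of objects is the least $n$ that occurs in it. The constant in $O(2^{-n})$ may depend on the length of the tuple, but not on its Lagrangians.

### 2.1. Small systems

Fix a compatible almost complex structure $J_0$, and use its metric. For $\rho<1$, let $\mathcal J_\rho$ be the set of compatible $J$ with $\|(J+J_0)^{-1}(J-J_0)\|_{C^0}<\rho$. This set is open and is convex in this coordinate. The metrics of its elements are uniformly equivalent.

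By a thick–thin decomposition of the discs with $d+1$ punctures we mean the following. The thin parts are portions of the strip-like ends and of the gluing necks. The thick parts form a relatively compact family, away from the nodes and punctures of the compactified universal disc.

**Definition 2.1.** A regular consistent choice of data for the objects $L_n$ is a **small system** if all its almost complex structures lie in one $\mathcal J_\rho$, and there is a thick–thin decomposition for each $d$ such that, on tuples of index $n$:

1. the Floer Hamiltonians have $C^1$-norm $O(2^{-n})$;
2. on each thin strip $K=H\,dt$, where $H$ is the Floer Hamiltonian of the pair labelling its sides;
3. on the thick part, $K$ has fibrewise $C^1$-norm $O(2^{-n})$.

**Lemma 2.2.** *Small systems exist, and their regular Floer data can be prescribed subject to the bounds above. Any two small systems extend to a small system on two copies $L_n^-,L_n^+$ of the objects.*

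*Proof.* Regular Floer data are dense, so (1) can be achieved. Suppose the data are chosen for tuples of length at most $d$, and consider a tuple of length $d+1$ and index $n$. Consistency prescribes its data on the thin parts and over the boundary of the moduli space $\overline{\mathcal R}^{d+1}$ of discs. These values come from subtuples, which have index at least $n$.

Choose the thick parts so that, over the boundary, they contain those of the components. Trivialise them near each boundary stratum, and extend the boundary values of $K$ along collars, by inclusion–exclusion at the corners. Away from the boundary, use the Floer data on the ends, cut off to zero. Patch these forms by a partition of unity on $\overline{\mathcal R}^{d+1}$.

None of these auxiliary choices depends on the tuple. Hence $K$ depends linearly on the data of the subtuples, with a bound in the fibrewise $C^1$-norm that depends only on $d$. The structure $J$ extends inside $\mathcal J_\rho$, since this set is open and convex. A deformation of size less than $2^{-n}$ now gives regularity.

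For two systems, take the larger $\rho$ and run the same induction on the tuples that involve both copies. The strip-like ends may depend on the pattern of copies, as in [Sei08, (10a)]. There are finitely many patterns for each $d$, so the constants stay uniform. ∎

Everything below also applies to such doubled systems. Fix a small system, and let $\mathcal A$ be its $A_\infty$-category. The full subcategory $\mathcal A_N$ on the objects $L_N$ is a standard Fukaya category.

Suppose $X$ and $X'$ have the same underlying Lagrangian. Counting once-punctured discs gives a cycle $c_{XX'}\in\mathcal A(X,X')$. Glue such discs to the inputs of the surface defining $\mu_2$, and deform the result to a once-punctured disc or to the translation invariant strip. This gives the usual homotopies [Sei08, Section 8]:
$$\mu_2(c_{XX'},c_{X'X''})+c_{XX''}=\mu_1\theta_{XX'X''},\tag{2.1}$$
$$1+\mu_2(c_{XX},\cdot)=[\mu_1,h^l],\qquad 1+\mu_2(\cdot,c_{XX})=[\mu_1,h^r].\tag{2.2}$$
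We choose the data on these families of surfaces as in Lemma 2.2.

We call $\mu_d,c,\theta,h^l,h^r$ the **basic maps**. Each surface used to define one of them, on a tuple of index $n$, is a union of two kinds of pieces. On the strips, $K=H(t)\,dt$ with $\|H\|_{C^1}=O(2^{-n})$. On the thick part,
$$\int\max_M|R_K|=O(2^{-n}),\qquad\int\max_M|Y_K|^2=O(2^{-n}).\tag{2.3}$$
By (1.1), every solution satisfies
$$E(u)=\omega(u)+O(2^{-n}),\tag{2.4}$$
and the basic maps have shift $O(2^{-n})$.

### 2.2. Strict units

Add to each $\mathcal A(X,X)$ two orthonormal generators $v_X,v'_X$, with $\mu_1v_X=v'_X$. Higher operations vanish on them. Put $1_X=c_{XX}+v_X'$, and let $\epsilon$ be the coefficient of $v_X'$. We set $\epsilon=0$ on the morphisms between distinct objects.

Extend $h^l$ and $h^r$ by $v_X'\mapsto v_X\mapsto0$. Then (2.2) holds with $1_X$ in place of $c_{XX}$. We count $v_X$, $v'_X$, $\epsilon$ and the extended maps as basic.

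A family of maps is **controlled** if it is given by a fixed finite sum of composites of basic maps, involving only the objects by which it is indexed. Controlled maps have shift $O(2^{-n})$.

**Lemma 2.3.** *A controlled formal diffeomorphism turns the enlarged category into a category $\mathcal B$ with controlled operations and strict units $1_X$. In $\mathcal B$, equation (2.1) holds with a controlled chain $\theta$. Multiplication by $c_{XX'}$ on either side is a homotopy equivalence, with controlled inverse and homotopies.*

*Proof.* The element $z=h^l(1_X)+h^r(1_X)$ is a cycle. On endomorphisms of $X$, replace $h^l$ by
$$h^l+\mu_2(z,\cdot)+[\mu_1,\,h^r(z)\epsilon].$$
This does not change $[\mu_1,h^l]$. Since $\mu_1h^r(z)=z+\mu_2(z,1_X)$, we now have $h^l(1_X)=h^r(1_X)$. Put
$$\Phi_2(x,y)=\epsilon(x)h^l(y)+\epsilon(y)h^r(x)+\epsilon(x)\epsilon(y)h^r(1_X).$$
Then $\Phi_2(1_X,\cdot)=h^l$ and $\Phi_2(\cdot,1_X)=h^r$. So $1_X$ is a strict unit for the product $\mu_2+[\mu_1,\Phi_2]$ obtained from the formal diffeomorphism $(\mathrm{id},\Phi_2,0,\dots)$. Now apply (H4).

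The product has changed by a controlled homotopy, so (2.1) persists. Finally, $\mu_3$, $\theta$ and the identity $1_X=c_{XX}+\mu_1v_X$ show that multiplication by $c_{X'X}$ is a homotopy inverse to multiplication by $c_{XX'}$. ∎

We obtain a controlled functor $\mathcal A\to\mathcal B$ whose linear term, the inclusion, is a $0$-equivalence. All the formulas involve only the objects concerned. So the construction for a doubled system restricts to the given ones on the two copies.

## 3. A ladder model and its filtered structure

In this section $k$ is any complete field over which $\mathcal A$ is defined. We prove the following precise form of Theorem A(1).

**Theorem 3.1.** *A small system determines a strictly unital filtered $A_\infty$-category $\mathcal F_k$ with set of objects $\mathcal L$. For each $N$ there is a quasi-equivalence $\Psi_N:\mathcal A_N\to\mathcal F_k$ that is the identity on objects. Its terms have shift $O(2^{-N})$, and it induces $O(2^{-N})$-interleavings of the persistence homologies of all morphism complexes.*

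### 3.1. Ladders

Write $c_n=c_{L_nL_{n+1}}$; the Lagrangian is determined by the context. For a pair $(L,L')$ put
$$C_n=\mathcal B(L_n,L'_n),\qquad D_n=\mathcal B(L_n,L'_{n+1}).$$
A **ladder** from $L$ to $L'$ is a sequence $\xi=(x_n,y_n)$ with $x_n\in C_n$ and $y_n\in D_n$. For composable ladders $\xi^j=(x_n^j,y_n^j)$, define $\mu_d(\xi^1,\dots,\xi^d)=(x_n,y_n)$ by $x_n=\mu_d(x_n^1,\dots,x_n^d)$ and
$$\begin{aligned}y_n={}&\sum_{j=1}^d\mu_d(x_n^1,\dots,x_n^{j-1},y_n^j,x_{n+1}^{j+1},\dots,x_{n+1}^d)\\&+\sum_{j=0}^d\mu_{d+1}(x_n^1,\dots,x_n^j,c_n,x_{n+1}^{j+1},\dots,x_{n+1}^d).\end{aligned}\tag{3.1}$$

For fixed $n$, these are the operations of the category of twisted complexes [Sei08, Section 3], applied to the triangular morphisms
$$\begin{pmatrix}x_n&y_n\\0&x_{n+1}\end{pmatrix}$$
between the cones of the cycles $c_n$. The $A_\infty$-equations therefore hold. The ladder $\mathbf 1=(1_{L_n},0)$ is a cycle, since $c_n+c_n=0$, and (3.1) shows that it is a strict unit. The same construction applies to any strictly unital category with finite or infinite chains of cycles $c_n$.

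The differential is
$$\partial(x_n,y_n)=(\mu_1x_n,\ \mu_1y_n+r_nx_n+l_nx_{n+1}).$$
Here $r_n=\mu_2(\cdot,c_n):C_n\to D_n$ and $l_n=\mu_2(c_n,\cdot):C_{n+1}\to D_n$ are controlled homotopy equivalences.

Let $\mathcal E_N$ be the category of bounded ladders indexed by $n\ge N$, with the supremum norm. Its operations have shift $O(2^{-N})$. The ladders tending to zero form an ideal $\mathcal N_N$. Define
$$\mathcal F_k=\mathcal E_N/\mathcal N_N,\qquad\|\xi\|=\limsup_{n\to\infty}\max(\|x_n\|,\|y_n\|).$$
This does not depend on $N$. The $n$-th component of each operation has shift $O(2^{-n})$, and $\|1_{L_n}\|\le e^{O(2^{-n})}$. Hence $\mathcal F_k$ is strictly unital and filtered.

### 3.2. Comparison with the standard model

Let $\mathcal B_N\subset\mathcal B$ be the full subcategory on the objects $L_N$. The map $\xi\mapsto x_N$ is a strict functor $\mathrm{ev}:\mathcal E_N\to\mathcal B_N$.

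**Lemma 3.2.** *The complexes $\ker(\mathrm{ev})$ and $\mathcal N_N$ have contracting homotopies of shift $O(2^{-N})$.*

*Proof.* The kernel is the bounded product of the spaces $C_{n+1}\oplus D_n$ for $n\ge N$. Its differential is that of $\prod\mathrm{Cone}(l_n)$, plus a term given by the maps $r_{n+1}$, which raises $n$ by one. Let $h$ be the product of the controlled contracting homotopies of these cones.

Then $[\partial,h]=1+\nu$, where $\nu$ maps the $n$-th factor to the next with shift $O(2^{-n})$. The sum $\sum_j\nu^j$ is finite in each factor. It has shift $O(2^{-N})$, because $\sum_{n\ge N}2^{-n}=2^{1-N}$. It inverts $1+\nu$ and commutes with $\partial$, so $h\sum_j\nu^j$ is a contracting homotopy.

For $\mathcal N_N$, use instead the factors $C_n\oplus D_n=\mathrm{Cone}(r_n)$. Now $\nu$ lowers $n$, and
$$\|\nu^j\xi\|\le e^{O(2^{-N})}\sup_{n\ge N+j}\|\xi_n\|\longrightarrow0.$$
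The series converges because $\mathcal N_N$ is complete, and we conclude as before. ∎

*Proof of Theorem 3.1.* By (H2) and (H3) there is a functor $\mathcal B_N\to\mathcal E_N$ whose terms have shift $O(2^{-N})$. Its linear term $i$ is homotopy inverse to $\mathrm{ev}$. Let $\Psi_N$ be the composite $\mathcal A_N\to\mathcal B_N\to\mathcal E_N\to\mathcal F_k$.

It remains to study the linear term. Every step below changes norms by a factor of at most $e^{O(2^{-N})}$. Any morphism $w$ of $\mathcal F_k$ has a lift $\tilde w$ to $\mathcal E_N$ with $\|\tilde w\|\le e^{2^{-N}}\|w\|$: set the initial terms of a representative to zero.

If $w$ is a cycle, then $\partial\tilde w\in\mathcal N_N$. Lemma 3.2 corrects $\tilde w$ to a cycle, which is homologous to $i(\mathrm{ev}\,\tilde w)$.

If $x\in C_N$ is a cycle whose image is $\partial w$, then $ix+\partial\tilde w$ is a cycle in $\mathcal N_N$, hence a boundary. Applying $\mathrm{ev}$ gives a primitive of $x$.

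So $\Psi_N$ is a quasi-isomorphism. The bounds on these cycles and primitives give the interleaving. ∎

We set $\mathcal Fuk_0(M;\Lambda)=\mathcal F_\Lambda$. Over $\mathbb H$ we shall first shrink the complexes of the tame pairs.

## 4. Tame families and finite-dimensional models

In this section we prove Theorem A(3) and Theorem B, apart from uniqueness. The geometric input is Proposition 4.2.

### 4.1. The action of short chords

Let $S$ be a finite tame family and $Z=\bigcup_{L\in S}L$. A **primitive** is a pair $(\lambda,f)$ with two properties. The 1-form $\lambda$ satisfies $d\lambda=\omega$ near $Z$. The function $f:Z\to\mathbb R$ is smooth on each $L\in S$, with $d(f|_L)=\lambda|_L$. Such an $f$ is continuous on $Z$.

**Lemma 4.1.** *Primitives exist. Near $Z$, any two differ by $(dg,g|_Z)$ for a smooth function $g$.*

*Proof.* Near $z\in Z$, choose $\lambda$ with $d\lambda=\omega$. For each $L\ni z$, choose a local primitive $f_L$ of $\lambda|_L$ with $f_L(z)=0$. On $L\cap L'$, the difference $f_L-f_{L'}$ does not depend on $\lambda$.

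Take a Darboux chart in which $L$ and $L'$ are the graphs of $d\varphi$ and $d\varphi'$. Up to a constant, $f_L-f_{L'}$ is then the restriction of $\varphi-\varphi'$ to its critical set. By Sard's theorem it is constant on connected subsets of that set. Since $L\cap L'$ is locally connected, $f_L=f_{L'}$ on $L\cap L'$ near $z$. Thus primitives exist locally.

Two germs of primitives at $z$ differ by $(dg,g|_Z)$ for a unique germ $g$. It is the primitive of $\lambda-\lambda'$ with $g(z)=f(z)-f'(z)$. So the germs of primitives form a torsor under the sheaf $C_M^\infty|_Z$. This sheaf is fine, so the torsor has a global section, and any two sections differ by a section of the sheaf. Sections over the compact set $Z$ extend to a neighbourhood. ∎

We extend $\lambda$ to $M$ by a cut-off. For each tame pair, fix a primitive for $\{L,L'\}$. For a chord $\gamma$ from $L$ to $L'$ put
$$a(\gamma)=\int_\gamma\lambda+f(\gamma(0))-f(\gamma(1)),\qquad\hat\gamma=T^{a(\gamma)}\gamma.$$
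The elements $\hat\gamma$, together with $v_X$ and $v_X'$, form the **normalised bases**.

Chords of index $n$ have length $O(2^{-n})$, and $f$ is uniformly continuous. So, for a fixed pair,
$$a(\gamma)\to0\quad\text{and}\quad\|\hat\gamma\|\to1\qquad\text{uniformly as }n\to\infty.\tag{4.1}$$
By Lemma 4.1, a primitive for any finite tame $S\supset\{L,L'\}$ gives the same numbers $a(\gamma)$ for large $n$.

### 4.2. The energy gap

**Proposition 4.2.** *For every finite tame family $S$ there is a discrete monoid $G_S$ with the following property. For each controlled family of maps there is $n_0$ such that, on all tuples of index at least $n_0$ with Lagrangians in $S$, its coefficients in the normalised bases lie in $\Lambda_{G_S}$.*

The number $n_0$ depends on the arity, but $G_S$ does not.

*Proof.* It suffices to treat the basic maps that count solutions. Choose a primitive for $S$ and put $\omega'=\omega-d\lambda$. For large $n$, Stokes' theorem gives
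$$\omega'(u)=\omega(u)+\sum_{j\ge1}a(\gamma_j)-a(\gamma_0).$$
So $u$ has weight $T^{\omega'(u)}$ in the normalised bases. By (2.4) and (4.1),
$$E(u)=\omega'(u)+o(1).\tag{4.2}$$
Here and below, $o(1)$ tends to zero as $n\to\infty$, uniformly in $u$, for the given basic map.

Choose a compact neighbourhood $U$ of $Z$ with smooth boundary, such that $\omega'$ vanishes near $U$. Choose closed 2-forms $\alpha_1,\dots,\alpha_m$, supported in $M\setminus U$, whose classes are integral and form a basis of $H^2(M,U;\mathbb R)$. For large $n$ all chords lie in $U$, so
$$A(u)=\Big(\int u^*\alpha_j\Big)_j\in\mathbb Z^m,\qquad\omega'(u)=\langle\varpi,A(u)\rangle$$
for a fixed vector $\varpi\in\mathbb R^m$.

We now bound $A(u)$. The constants $\kappa_1,\kappa_2,\kappa$ below depend only on $U$, the forms $\alpha_j$ and $\rho$. With $\Omega=u^{-1}(M\setminus U)$, we have
$$\int|du-Y_K|^2\le\kappa_1E(u),\qquad|A(u)|\le\kappa_2\Big(\int|du-Y_K|^2+\int_\Omega|Y_K(u)|^2\Big).$$
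By (2.3), the thick part contributes $o(1)$ to the last integral.

Let $\delta=\mathrm{dist}(Z,M\setminus U)$, and take $n$ so large that $|Y_K|\le\delta/2$ on the strips. A slice $\{s\}\times[0,1]$ that meets $\Omega$ is mapped to a path that starts on $Z$ and leaves $U$. That path has length at least $\delta$, so
$$\int_0^1|\partial_tu-X_H|^2\,dt\ge\delta^2/4.$$
The set of such $s$, over all the strips, therefore has measure at most $4\kappa_1E(u)/\delta^2$. So the strips contribute at most $\kappa_1E(u)$ to $\int_\Omega|Y_K(u)|^2$.

Together with (4.2), this gives
$$|A(u)|\le\kappa\langle\varpi,A(u)\rangle+o(1).$$
Take $n$ so large that the error is at most $1/2$. Either $A(u)=0$ or $|A(u)|\ge1$. In both cases $|A(u)|\le2\kappa\langle\varpi,A(u)\rangle$. Hence $\omega'(u)$ belongs to
$$G_S=\{\langle\varpi,A\rangle:\ A\in\mathbb Z^m,\ |A|\le2\kappa\langle\varpi,A\rangle\}.$$
This is a submonoid of $[0,\infty)$ by the triangle inequality. It is discrete because a bound on $\langle\varpi,A\rangle$ bounds $A$. ∎

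We enlarge each $G_S$ to the monoid generated by the $G_{S'}$ with $S'\subset S$.

### 4.3. The minimal complex of a tame pair

Fix a tame pair, and put $G=G_{\{L,L'\}}$. Regard $C_n$ and $D_n$ as free $\Lambda_G$-modules on their normalised bases. For $n\ge n_0$ they are complexes, and $r_n,l_n$ are homotopy equivalences over $\Lambda_G$.

Suppose the differential of $C_{n_0}$ is non-zero modulo positive powers of $T$. Since it squares to zero, it has an off-diagonal entry that is a unit. The corresponding generator and its boundary span a contractible subcomplex, with a complement spanned by generators. Divide by this subcomplex, using (H2), and repeat.

We arrive at a finite free complex $W=W(L,L')$, homotopy equivalent to $C_{n_0}$ over $\Lambda_G$. It is minimal when its basis is declared orthonormal. We also write $W$ for its extensions of scalars.

**Lemma 4.3.** *Over $\Lambda_0$, the complex $W$ is independent of the small system up to isomorphism, and its homology is $HF(L,L';\Lambda_0)$. If $L\pitchfork L'$, it is isomorphic to the unperturbed Floer complex. If the intersection is clean, its rank is $\dim H_*(L\cap L';\mathbb Z_2)$.*

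*Proof.* In a doubled system, multiplication by the cycles $c$ relates the two complexes $C_n$ by controlled homotopy equivalences. Proposition 4.2 and Remark 1.1 give independence.

The torsion exponents of a finite free complex are the valuations of the elementary divisors of its differential. By (4.1), the normalised basis differs from an orthonormal one by diagonal factors $T^{o(1)}$. These change each elementary divisor by a factor $T^{o(1)}$. For all $n\geq n_0$, the homology in the normalised basis is $H(W)$. So the torsion exponents of $C_n^{\le0}$ converge to those of $W$, and the free ranks agree.

If $L\pitchfork L'$, choose $H=0$ and one regular $J$ for all the pairs $(L_n,L'_n)$. Then $a=0$, and $C_n$ is the unperturbed complex. It is minimal because non-constant strips have positive area.

In the clean case, choose $H_n\to0$ and convergent $J_n$, both in $C^\infty$. By (4.2), strips with $\omega'(u)=0$ have energy tending to zero. By Gromov compactness, for large $n$ they lie in a given small neighbourhood of $L\cap L'$. Conversely, strips in that neighbourhood have $\omega'(u)=0$.

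So the reduction of $C_n$ modulo positive powers of $T$ is the local Floer complex, apart from the acyclic summand of Section 2.2. By Poźniak's theorem [Poź99], the local Floer homology of a clean intersection is $H_*(L\cap L';\mathbb Z_2)$. The dimension of this homology is the rank of $W$, by minimality. ∎

### 4.4. Contracting the ladders

For a tame family $\mathcal T$ we use a second category of ladders. Given a discrete monoid $G$, let $\mathcal G^G(L,L')$ consist of the ladders whose normalised coordinates lie in $\Lambda_G$ for all large $n$, modulo the ladders that vanish for large $n$. Put $\mathcal G=\bigcup_G\mathcal G^G$.

A multilinear map is **$G$-gapped** if it preserves the $G'$-parts for every discrete $G'\supset G$. This property is preserved by sums and composition. By Proposition 4.2, $\mathcal G$ is a strictly unital $A_\infty$-category over $\Lambda_0$, and its operations on objects of $S$ are $G_S$-gapped. By (4.1) there is a strict functor $\mathcal G\to\mathcal F_\Lambda^{\le0}$.

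We need the corresponding spaces of scalars. Let $Q_k$ be the space of bounded sequences in $k$ modulo null sequences. Let $Q^g$ be the union over $G$ of the spaces of sequences eventually in $\Lambda_G$, modulo the eventually zero sequences. On both spaces put $(\sigma x)_n=x_{n+1}$.

**Lemma 4.4.** *On $Q_k$ and on $Q^g$, the map $1+\sigma$ is surjective, and its kernel consists of the constants. Suppose that $Q=Q^g$, or that $Q=Q_k$ with $k$ spherically complete. Then there are a linear functional $\ell$ on $Q$ and a linear map $\psi:Q\to Q$ with*
$$\ell(1)=1,\qquad(1+\sigma)\psi=1,\qquad\psi(1+\sigma)=1+\ell.$$
*These maps preserve all $G$-parts in the first case, and are filtered in the second.*

*Proof.* The partial sums $x_n=\sum_{j<n}y_j$ solve $(1+\sigma)x=y$. An element of the kernel is eventually constant in $Q^g$, and is a Cauchy sequence in $Q_k$. This proves the first statement.

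Given $\ell$, put $\psi(y)=x+\ell(x)$. This does not depend on the solution $x$, and it satisfies the identities.

On $Q^g$, let $\ell$ be the coefficientwise limit along a non-principal ultrafilter. It preserves $G$-parts. It is $\Lambda_0$-linear because each coefficient of a product in $\Lambda_G$ is a finite sum. The map $\psi$ also preserves $G$-parts.

On $Q_k$, Ingleton's theorem gives $\ell$ of norm 1. Put $t_n=\sup_{j\ge n}|y_j|$. The closed balls with centres $x_n$ and radii $t_n$ are nested, so they have a common point $z$. The solution $x+z$ has norm at most $\lim t_n=\|y\|$. Hence $\psi$ is filtered. ∎

**Proposition 4.5.** *Let $(L,L')$ be tame.*

1. *The complex $\mathcal G(L,L')$ has a $G_{\{L,L'\}}$-gapped contraction onto $W$. The composite $W\to\mathcal G(L,L')\to\mathcal F_\Lambda(L,L')$ is a quasi-isomorphism over $\Lambda$.*
2. *If $k$ is spherically complete, $\mathcal F_k(L,L')$ has a filtered contraction onto $W$.*

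*When $L=L'$, both contractions can be chosen with $\mathbf 1$ in the image of $i$.*

*Proof.* Start from the equivalence $i_{n_0}:W\to C_{n_0}$. Define inductively $j_n=r_ni_n$ and $i_{n+1}=l_n^{-1}j_n$, where $l_n^{-1}$ is the controlled homotopy inverse. Let $m_n$ be the resulting homotopy, so that $[\mu_1,m_n]=l_ni_{n+1}+j_n$.

All these maps are defined over $\Lambda_{G_{\{L,L'\}}}$. So are homotopy inverses of $i_n,j_n$ and the corresponding homotopies. By (4.1), the shifts of all of them are at most $o(1)$. The formula
$$\Theta(x_n,y_n)=(i_nx_n,\ j_ny_n+m_nx_{n+1})$$
defines a triangular chain map from $W\otimes\mathrm{Cone}(1+\sigma:Q\to Q)$ to the complex of ladders. By (H1), it is a gapped homotopy equivalence onto $\mathcal G(L,L')$ when $Q=Q^g$. It is a $0$-equivalence onto $\mathcal F_k(L,L')$ when $Q=Q_k$.

By Lemma 4.4, the constants include quasi-isomorphically into $\mathrm{Cone}(1+\sigma)$. This gives the quasi-isomorphism in (1). When $\ell$ and $\psi$ exist, the maps $(x,y)\mapsto\ell(x)$ and $(x,y)\mapsto(\psi y,0)$ make this inclusion a homotopy equivalence.

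We thus have homotopy inverse maps $i,p$ between $W$ and the ladders. By Remark 1.1, $pi$ is invertible. Replacing $p$ by $(pi)^{-1}p$ and adjusting the homotopy gives a contraction.

Now let $L=L'$ and $e=p(\mathbf 1)$, so that $\mathbf 1=ie+\partial h\mathbf 1$. The identity of $W$ is homotopic to $p\mu_2(ie,i\,\cdot)$ through a filtered homotopy. If $\|e\|<1$, the identity would have negative shift, because $W$ is minimal. But $W\neq0$ by Lemma 4.3. So $\|e\|=1$.

A suitable coordinate, divided by its value on $e$, is then a filtered functional $\chi$ with $\chi(e)=1$. In case (1) it is gapped, since that value is a unit. Replace $i$ by the homotopic map $i+[\partial,h(\mathbf 1)\chi]$, which sends $e$ to $\mathbf 1$. Then adjust $p$ and $h$ as before. ∎

*Proof of Theorem A(3).* Apply (H3) to $\mathcal F_{\mathbb H}$. Use Proposition 4.5(2) for the tame pairs and the identity contraction for all other pairs. Call the result $\mathcal Fuk_0(M;\mathbb H)$.

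It is strictly unital and filtered, and it is related to $\mathcal F_{\mathbb H}$ by filtered equivalences in both directions. So Theorem 3.1 holds for it. Lemma 4.3 describes its complexes. ∎

*Proof of Theorem B(1)–(3).* Apply (H3) to $\mathcal G$, using Proposition 4.5(1), and extend scalars to $\Lambda$. Call the result $\mathcal Fuk_0(\mathcal T)$. It is strictly unital and filtered.

An operation on objects of $S$ involves only operations and contractions on objects of $S$. Its coefficients therefore lie in $\Lambda_{G_S}$, in every arity. Lemma 4.3 gives (1) and (3).

The functor $\mathcal Fuk_0(\mathcal T)\to\mathcal F_\Lambda$ is a quasi-equivalence onto the full subcategory on $\mathcal T$. Theorem 3.1 then gives the comparison with the standard category. ∎

## 5. Comparison functors

### 5.1. Independence of choices

We prove Theorem A(2) and Theorem B(4). Extend two sets of choices to a doubled system, by Lemma 2.2. Its ladder category $\mathcal F$ has objects $L^\pm$, and contains the two given categories $\mathcal F^\pm$ as full subcategories.

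Put $w_n=c_{L_n^-L_n^+}$. By Lemma 2.3, both $\mu_2(w_n,c_n)$ and $\mu_2(c_n,w_{n+1})$ are homologous to $c_{L_n^-L_{n+1}^+}$ through controlled chains. Let $w_n'$ be the sum of these two chains. Then $w=(w_n,w_n')$ is a cycle in $\mathcal F(L^-,L^+)$ of norm at most 1.

By (3.1), multiplication by $w$ on either side is triangular. Its diagonal entries are termwise multiplications by the cycles $w_n$. These are controlled homotopy equivalences, so they induce $0$-equivalences on the spaces of sequences with the limit superior norm. By (H1), multiplication by $w$ is a $0$-equivalence.

Apply the construction of Section 3.1 to $\mathcal F$, with the chains $w:L^-\to L^+$ of length one. This gives a filtered category $\mathcal P$ with objects $\mathcal L$ and
$$\mathcal P(L,L')=\mathcal F(L^-,L'^-)\oplus\mathcal F(L^+,L'^+)\oplus\mathcal F(L^-,L'^+).$$
The projections $\mathcal P\to\mathcal F^\pm$ are strict functors. Their kernels are the cones of the multiplications by $w$, which have filtered contracting homotopies.

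By (H2) and (H3) we obtain filtered equivalences $\mathcal F^\pm\to\mathcal P\to\mathcal F^\mp$. Over $\mathbb H$, compose them with the transfer functors of Section 4.4. This proves Theorem A(2).

For a tame family, Proposition 4.2 applies to the doubled system. The same argument then runs in $\mathcal G$, with gapped maps in place of filtered ones. Composing with the transfer functors gives a gapped functor between the two versions of $\mathcal Fuk_0(\mathcal T)$.

Its linear terms are $0$-equivalences between minimal complexes. By Remark 1.1 they have gapped inverses. An $A_\infty$-functor with invertible linear terms has a strict inverse, given recursively by sums of composites, so this inverse is gapped too. This proves Theorem B(4). ∎

### 5.2. Simply connected manifolds

Suppose $\pi_1(M)=1$. Then $\omega$ is non-zero on $\pi_2(M)$, so all $L\in\mathcal L$ have the same monotonicity constant $\tau$. Every loop in $M$ bounds a disc, whose area is well defined modulo $\tau\mathbb Z$. This area is zero for a loop contained in some $L\in\mathcal L$.

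Fix a path from a base point of $M$ to each $L$. Close up a chord $\gamma$ from $L$ to $L'$ using these paths and paths inside $L$ and $L'$. Let $b(\gamma)$ be the area of a disc bounded by the resulting loop. Every solution satisfies
$$\omega(u)\equiv b(\gamma_0)-\sum_{j\ge1}b(\gamma_j)\pmod{\tau\mathbb Z}.$$
So the basic maps preserve the spans of the elements $T^{b(\gamma)}\gamma$, $v_X$ and $v_X'$ over the subfield $k=\mathbb Z_2((T^\tau))$ of $\Lambda$.

This field is complete and discretely valued, hence spherically complete. The cancellations in Section 4.3, and the maps $i_n,j_n,m_n$, preserve these $k$-subspaces. Therefore Theorem 3.1, Proposition 4.5(2) and Section 5.1 apply over $k$. They give a category over $k$ with all the properties (1)–(3) of Theorem A.

Extend scalars to $\Lambda$, using the tensor product norm. This preserves strict units, filtered operations, filtered equivalences, quasi-equivalences and minimal complexes. Changing the fixed paths only rescales each morphism space by a factor $T^{s_L-s_{L'}}$, which gives an isomorphic filtered category over $\Lambda$. This proves the last assertion of Theorem A. ∎
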